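\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand\GL{\mathrel{\mathscr{L}}}
\newcommand\GR{\mathrel{\mathscr{R}}}
\newcommand\GD{\mathrel{\mathscr{D}}}
\newcommand\trop{\mathbb{T}}
\newcommand\olt{{\overline{\mathbb{T}}}}
\newcommand\ft{\mathbb{FT}}
\newcommand{\br}[2]{\langle #1 \mid #2 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Green's $\mathscr{D}$ relation without separation]{Green's $\mathscr{D}$ relation for tropical matrices without separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the description, by Hollings and
Kambites, of Green's $\mathscr{D}$ relation for square matrices over the
finitary, ordinary and completed tropical semirings. The usual proofs rest
on a theorem of Hahn--Banach type. We replace it by the observation that the
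row space of a matrix can be read off from quantities which every isomorphism
of the column space preserves.
\end{abstract}

\maketitle

In tropical algebra one adds real numbers by taking their maximum, and
multiplies them by taking their sum. According as one admits no infinite
element, only $-\infty$, or both $\pm\infty$, the result is a semiring $\ft$,
$\trop$ or $\olt$. The $n\times n$ matrices over each of these form a
semigroup, whose ideal structure is recorded by Green's relations. The
relations $\mathscr{L}$ and $\mathscr{R}$ amount to equality of row spaces
and of column spaces respectively, but their join $\mathscr{D}$ is harder to
recognise.

Hollings and Kambites \cite[Theorems 5.1 and 5.5]{HK} proved that two tropical
matrices are $\mathscr{D}$-related precisely when their column spaces are
isomorphic. They also gave an equivalent condition in terms of
anti-isomorphisms over $\ft$ and $\olt$, and showed that the relation over
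$\trop$ is inherited from $\olt$. (The isomorphism criterion over $\trop$ is
older; see the attribution of \cite[Theorem 2.1]{IJK}. We recall the source
as being Gaubert's notes \cite{Gaubert}, which we have not been able to
consult.) Their proof uses the \emph{duality} between row and column spaces
\cite{CGQ,DS} to separate a vector from a row space which does not contain
it. Wilding, Johnson and Kambites \cite{WJK} named this separation property
\emph{exactness}, deduced the isomorphism criterion for all exact semirings,
and proved exactness for a class including $\ft$ and $\olt$. Theirs is the
simplest earlier treatment known to us. The semiring $\trop$, which is not
closed under negation, needs a further argument: either the extension of
isomorphisms from $\trop$ to $\olt$ \cite[Theorem 5.4]{HK}, or a separate
proof of exactness \cite{JN,Shitov}.

Our purpose is to prove all of these characterisations of $\mathscr{D}$
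with no separation or extension theorem. Write $\br{y}{x}$ for the largest
scalar $\lambda$ with $\lambda y\leq x$. Duality says that the row space of a
matrix over $\ft$ or $\olt$ with columns $a_1,\dots,a_n$ consists of the
vectors
$$\bigl(-\br{a_1}{x},\dots,-\br{a_n}{x}\bigr),$$
where $x$ runs through the column space. An isomorphism changes none of these
numbers, so applying it to the columns leaves the row space unchanged. This
is the whole of the difficult implication, and continuity carries the same
calculation over to $\trop$. The lemmas we use are known, and we reprove them
all; the contribution is this way of combining them.

Section~\ref{sec_prelim} fixes notation and Section~\ref{sec_duality} proves
duality. Section~\ref{sec_converse} contains the argument just outlined, from
which Section~\ref{sec_d} deduces the theorem. Section~\ref{sec_remarks}
compares the proof with its predecessors.

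\section{Preliminaries}\label{sec_prelim}

Let $\ft=\mathbb{R}$, $\trop=\mathbb{R}\cup\{-\infty\}$ and
$\olt=\mathbb{R}\cup\{\pm\infty\}$, with $a\oplus b=\max(a,b)$ and $ab=a+b$,
where the product of $-\infty$ and $\infty$ is $-\infty$. Throughout, $S$ is
one of these three commutative semirings. Matrix multiplication over $S$ is
associative and respects the entrywise order. The \emph{zero vector} has every
entry $-\infty$.

A \emph{convex set} over $S$ is a set of row or column vectors over $S$ closed
under $\oplus$ and under scaling by $S$. An \emph{isomorphism} of convex sets
is a bijection $f$ with $f(\lambda x\oplus\mu y)=\lambda f(x)\oplus\mu f(y)$
for all vectors $x,y$ and all $\lambda,\mu\in S$. The \emph{column space} and
\emph{row space} of $A\in S^{m\times n}$ are
$$C_S(A)=\{Az : z\in S^{n\times 1}\},\qquad
  R_S(A)=\{wA : w\in S^{1\times m}\}.$$
They contain the columns and the rows of $A$ respectively (over $\ft$, take
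the unwanted coefficients sufficiently negative), and so are the convex sets
which these generate.

In a semigroup, $\mathscr{L}$ and $\mathscr{R}$ relate elements which generate
the same left and the same right ideal respectively. The least equivalence
relation containing both is $\mathscr{D}$, and $A\GD B$ holds if and only if
$A\GL D\GR B$ for some $D$ \cite{CP}. For $A,B\in S^{n\times n}$, the
inclusion $C_S(A)\subseteq C_S(B)$ says that $A=BQ$ for some
$Q\in S^{n\times n}$, and similarly for rows. Hence, in $S^{n\times n}$,
\begin{equation}\label{eq_green}
A\GD B\iff R_S(D)=R_S(A)\text{ and }C_S(D)=C_S(B)\text{ for some }D.
\end{equation}

For a matrix or vector $M$ over $\olt$ put $M^*=-M^T$. This operation, the
\emph{conjugation} of Cuninghame-Green \cite{CG}, is an order-reversing
involution. For $a,b\in\olt$ we have $ab\leq 0$ if and only if $b\leq -a$:
this is clear for real $a$, both conditions hold if $a=-\infty$, and both say
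$b=-\infty$ if $a=\infty$. So a row $u$ and a column $v$ satisfy $uv\leq 0$ if
and only if $v\leq u^*$. Applying this to each side of $x^*(Az)=(x^*A)z$ gives
the familiar residuation law
\begin{equation}\label{eq_res}
Az\leq x\iff z\leq (x^*A)^*
\end{equation}
for any matrix $A$ and columns $x,z$ of suitable sizes over $\olt$.

When $A$ is a single column $y$, this reads
\begin{equation}\label{eq_bracket}
\lambda y\leq x\iff\lambda\leq\br{y}{x},
\qquad\text{where }\br{y}{x}=-(x^*y).
\end{equation}
We call $\br{y}{x}$ the \emph{bracket}, and define it for rows by
transposing. It is determined by the set of \emph{real} $\lambda$ with
$\lambda y\leq x$, being the supremum of that set.

The next lemma is a form of the principle, familiar from enriched category
theory \cite{Fujii,Willerton}, that the bracket and the linear structure
determine each other.

\begin{lemma}\label{lem_iso}
A bijection $f:X\to Y$ of convex sets over $S$ is an isomorphism if and only
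if $\br{f(y)}{f(x)}=\br{y}{x}$ for all $x,y\in X$.
\end{lemma}

\begin{proof}
For real $\lambda$, an isomorphism preserves and reflects the equation
$\lambda y\oplus x=x$, that is, the inequality $\lambda y\leq x$. It therefore
preserves the bracket.

Conversely, let $x,y,z\in X$ and $\lambda,\mu\in S$. By \eqref{eq_bracket},
the inequality $\lambda x\oplus\mu y\leq z$ can be written either as
$0\leq\br{\lambda x\oplus\mu y}{z}$, or as the pair of conditions
$\lambda\leq\br{x}{z}$ and $\mu\leq\br{y}{z}$. So if $f$ preserves the
bracket then
$$f(\lambda x\oplus\mu y)\leq f(z)\iff\lambda x\oplus\mu y\leq z
\iff\lambda f(x)\oplus\mu f(y)\leq f(z).$$
Two elements of $Y$ with the same upper bounds in $Y$ are equal, so $f$ is an
isomorphism.
\end{proof}

We shall also need to recognise a column space over $\trop$ inside the
corresponding one over $\olt$; compare \cite[Lemma 5.2]{HK}.

\begin{lemma}\label{lem_finite}
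For a matrix $A$ over $\trop$ and a vector $x\in C_\olt(A)$, the following
are equivalent:
\begin{itemize}
\item[(a)] $x\in C_\trop(A)$;
\item[(b)] no entry of $x$ is $\infty$;
\item[(c)] the only $y\in C_\olt(A)$ with $\infty y\leq x$ is the zero vector.
\end{itemize}
\end{lemma}

\begin{proof}
Clearly (a) implies (b) and (b) implies (c). Assume (c) and write $x=Az$. If
$z_j=\infty$ then the $j$th column of $A$ is the zero vector, so $z_j$ can be
replaced by $0$ without changing $Az$. This gives (a).
\end{proof}

\section{Duality}\label{sec_duality}

The identities below underlie the duality theorems of Cohen, Gaubert and
Quadrat \cite{CGQ} and of Develin and Sturmfels \cite{DS}.

\begin{lemma}\label{lem_dual}
Let $A$ be a matrix over $\olt$. For all $x\in C_\olt(A)$ and
$u\in R_\olt(A)$,
$$x=A(x^*A)^*\qquad\text{and}\qquad u=(Au^*)^*A.$$
\end{lemma}

\begin{proof}
Write $x=Az$ and put $z'=(x^*A)^*$. By \eqref{eq_res} we have both $z\leq z'$
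and $Az'\leq x$, so $x=Az\leq Az'\leq x$. The second identity is the
transpose of the first, applied to $A^T$ and $u^T$.
\end{proof}

Following \cite{HK}, an \emph{anti-isomorphism} of convex sets is a bijection
$\theta$ such that
$$\br{u}{v}=\br{\theta(v)}{\theta(u)}\qquad\text{and}\qquad
\theta(\lambda u)=(-\lambda)\theta(u)$$
for all vectors $u,v$ and all real $\lambda$. Its inverse is again an
anti-isomorphism.

\begin{theorem}[Duality]\label{thm_dual}
Let $A$ be a matrix over $S$, where $S$ is $\ft$ or $\olt$. Then
$\theta(u)=Au^*$ defines an anti-isomorphism from $R_S(A)$ to $C_S(A)$.
\end{theorem}

\begin{proof}
Since $S$ is closed under negation, $\theta$ maps $R_S(A)$ into $C_S(A)$, and
$x\mapsto x^*A$ maps $C_S(A)$ into $R_S(A)$. These maps reverse the order, and
are mutually inverse by Lemma~\ref{lem_dual}. For real $\lambda$ we have
$\theta(\lambda u)=(-\lambda)\theta(u)$, and hence
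$$\lambda u\leq v\iff\theta(v)\leq(-\lambda)\theta(u)
\iff\lambda\theta(v)\leq\theta(u).$$
Thus $\br{u}{v}=\br{\theta(v)}{\theta(u)}$.
\end{proof}

\section{Converse Duality}\label{sec_converse}

We come to the step for which separation is normally used. Here $S$ may be
any of the three semirings.

\begin{theorem}[Invariance of the Row Space]\label{thm_key}
Let $A\in S^{m\times n}$ have columns $a_1,\dots,a_n$, and let $f$ be an
isomorphism from $C_S(A)$ onto a convex set $Y\subseteq S^{p\times 1}$. Then
the matrix $D$ with columns $f(a_1),\dots,f(a_n)$ satisfies $C_S(D)=Y$ and
$R_S(D)=R_S(A)$.
\end{theorem}

\begin{proof}
For $z\in S^{n\times 1}$ linearity gives $f(Az)=Dz$, so $C_S(D)=Y$. The $j$th
entry of $(Az)^*A$ is $-\br{a_j}{Az}$, and that of $(Dz)^*D$ is
$-\br{f(a_j)}{f(Az)}$. By Lemma~\ref{lem_iso}, therefore,
\begin{equation}\label{eq_key}
(Az)^*A=(Dz)^*D\qquad\text{for all }z\in S^{n\times 1}.
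\end{equation}
This identity is symmetric in $A$ and $D$, so it is enough to deduce from it
that each $u\in R_S(A)$ lies in $R_S(D)$.

If $S$ is $\ft$ or $\olt$, put $z=u^*$. By Lemma~\ref{lem_dual},
$$u=(Au^*)^*A=(Du^*)^*D\in R_S(D).$$

If $S=\trop$ then $u^*$ may have entries $\infty$. However, both sides of
\eqref{eq_key} are continuous functions of $z\in[-\infty,\infty]^n$ in the
usual topology. Indeed, they are built from maxima, negation and maps
$t\mapsto ct$ with $c\in\trop$, and such a map is a translation if $c$ is real
and constant if $c=-\infty$. As $\trop^n$ is dense, \eqref{eq_key} holds for
every $z$ over $\olt$, and the same substitution gives $u\in R_\olt(D)$. No
entry of $u$ is $\infty$, so $u\in R_\trop(D)$ by Lemma~\ref{lem_finite}
applied to $D^T$.
\end{proof}

In particular we recover the converse to duality \cite[Theorem 4.4]{HK}.

\begin{corollary}\label{cor_converse}
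Let $S$ be $\ft$ or $\olt$, let $A\in S^{m\times n}$, and let
$Y\subseteq S^{m\times 1}$ be convex. Then $R_S(A)$ is anti-isomorphic to $Y$
if and only if some $D\in S^{m\times n}$ has $R_S(D)=R_S(A)$ and $C_S(D)=Y$.
\end{corollary}

\begin{proof}
Given $D$, apply Theorem~\ref{thm_dual} to it. Given an anti-isomorphism
$R_S(A)\to Y$, compose it with the anti-isomorphism $C_S(A)\to R_S(A)$
supplied by Theorem~\ref{thm_dual}. The result preserves the bracket, so it is
an isomorphism by Lemma~\ref{lem_iso}, and Theorem~\ref{thm_key} provides $D$.
\end{proof}

\section{The $\mathscr{D}$ Relation}\label{sec_d}

We can now prove Theorems 5.1 and 5.5 of \cite{HK} together.

\begin{theorem}[Green's $\mathscr{D}$ Relation]\label{thm_main}
Let $S$ be $\ft$, $\trop$ or $\olt$. For $A,B\in S^{n\times n}$ the following
are equivalent:
\begin{itemize}
\item[(i)] $A\GD B$ in $S^{n\times n}$;
\item[(ii)] $C_S(A)$ is isomorphic to $C_S(B)$;
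\item[(iii)] $R_S(A)$ is isomorphic to $R_S(B)$.
\end{itemize}
If $S$ is $\ft$ or $\olt$, they are also equivalent to each of:
\begin{itemize}
\item[(iv)] $C_S(A)$ is anti-isomorphic to $R_S(B)$;
\item[(v)] $R_S(A)$ is anti-isomorphic to $C_S(B)$.
\end{itemize}
If $S=\trop$, they are also equivalent to:
\begin{itemize}
\item[(vi)] $A\GD B$ in $\olt^{n\times n}$,
\end{itemize}
and hence to each of \textup{(ii)--(v)} taken over $\olt$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm_key} and \eqref{eq_green} show that (ii) implies (i). If (i)
holds, take $D$ as in \eqref{eq_green} and write $D=PA$ and $A=P'D$ with
$P,P'\in S^{n\times n}$. Left multiplications by $P$ and by $P'$ are mutually
inverse linear maps between $C_S(A)$ and $C_S(D)=C_S(B)$, which gives (ii).
Transposition interchanges $\mathscr{L}$ with $\mathscr{R}$ and so preserves
$\mathscr{D}$; hence (i) is also equivalent to (iii).

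If $S$ is $\ft$ or $\olt$, then (i) is equivalent to (v) by \eqref{eq_green}
and Corollary~\ref{cor_converse}. Exchanging $A$ and $B$ deals with (iv).

Finally, let $S=\trop$. Clearly (i) implies (vi). If (vi) holds then, by the
case $S=\olt$, there is an isomorphism $C_\olt(A)\to C_\olt(B)$. It and its
inverse preserve the order, the zero vector and scaling by $\infty$, and
therefore preserve condition (c) of Lemma~\ref{lem_finite}. So it restricts
to an isomorphism $C_\trop(A)\to C_\trop(B)$, and (ii) holds.
\end{proof}

\section{Remarks}\label{sec_remarks}

Taking $A=B$ in Theorem~\ref{thm_main} shows that any proof of the full
statement must establish duality, so proofs are best compared by what they
need beyond it. In \cite{HK} this is a separation lemma and a correspondence
between morphisms and inclusions (Lemma 4.1 to Corollary 4.3), an analysis of
Green's relations under change of semiring (Proposition 3.2 to Theorem 3.6),
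and the construction of extended isomorphisms (Lemma 5.3 and Theorem 5.4).
Here their places are taken by one substitution in \eqref{eq_key}, by
Lemma~\ref{lem_finite}, and by continuity. The proof of duality itself also
avoids the case analysis of \cite[Lemma 2.2]{HK}, because brackets can be
compared using real scalars alone.

The coefficient vector $(Du^*)^*$ is not new: it is the greatest solution $w$
of $wD\leq u$, and it appears in the proof of exactness in
\cite[Section 6]{WJK}. There one shows that it gives equality by constructing
a pair of vectors in the kernel of one matrix and transferring the pair to the
kernel of the other. Identity \eqref{eq_key} makes this step unnecessary, and
it treats $\trop$ along with the other two semirings. The economy comes from
using that $f$ is injective. A general linear map need not preserve the
bracket, so our argument does not reprove exactness; it shows that the
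description of $\mathscr{D}$ can be obtained without it.

\end{document}
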